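\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}

\begin{document}
\title[Fractional wave equations with Gibbs data]{A short proof of probabilistic well-posedness for fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun and Tzvetkov on the fractional wave equation with exponential nonlinearity on a compact manifold: almost sure global well-posedness, invariance of the Gibbs measure, and convergence of smooth approximations. The proof rests on one uniform bound in which the nonlinearity plays no part. It therefore applies to every nonnegative $C^2$ potential, whatever its growth.
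\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to prove the main theorem of Sun and Tzvetkov \cite{ST} without iterating a local Cauchy theory and without any probabilistic estimate on the nonlinearity. The point is the following. Suppose that, at each fixed time, the law of $(u,v)$ is dominated by the free Gaussian measure. Then the identity $\partial_tu=v$ alone bounds $u$ uniformly on compact sets of space-time. The nonlinearity may thus be cut off at a large height, and the problem becomes globally Lipschitz.

\subsection{The exponential nonlinearity}
Throughout, $(M,g)$ is a closed smooth Riemannian manifold, $d=\dim M$, all functions are real valued, and
\begin{equation}\label{range}
\alpha>\frac d2,\qquad 0<\sigma<\alpha-\frac d2 .
\end{equation}
We write $D=(1-\Delta_g)^{1/2}$ and $\|u\|_{H^s}=\|D^su\|_{L^2(M)}$, and we give $\cH^s=H^s\times H^{s-\alpha}$ its Hilbert norm. With $V(u)=e^u$, the equation $\partial_t^2u+D^{2\alpha}u+e^u=0$ takes the form
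\begin{equation}\label{sys}
\partial_tu=v,\qquad \partial_tv=-D^{2\alpha}u-V'(u),
\end{equation}
and its energy is
$$
H(u,v)=\frac12\|(u,v)\|_{\cH^\alpha}^2+\int_MV(u).
$$
The free evolution of $X=(u_0,v_0)$ is
$$
\bar S(t)X=(S(t)X,\partial_tS(t)X),\qquad S(t)X=\cos(tD^\alpha)u_0+D^{-\alpha}\sin(tD^\alpha)v_0 .
$$
It is a strongly continuous group of isometries of each $\cH^s$.

Put $Q_T=[-T,T]\times M$. A \emph{solution} of \eqref{sys} on $[-T,T]$ with data $X\in\cH^\sigma$ is a function $U=(u,v)\in C([-T,T];\cH^\sigma)$ such that $u\in L^\infty(Q_T)$ and
\begin{equation}\label{duhamel}
U(t)=\bar S(t)X-\int_0^t\bar S(t-\tau)\big(0,V'(u(\tau))\big)\,d\tau .
\end{equation}
A \emph{global solution} is a solution on every $[-T,T]$. The integral in \eqref{duhamel} belongs to $C([-T,T];\cH^\alpha)$, and $H^\alpha\subset L^\infty$. So this is the class used in \cite{ST}: a bounded free wave plus a remainder of finite energy.

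Choose an orthonormal basis $(\varphi_n)_{n\ge0}$ of $L^2(M)$ with $-\Delta_g\varphi_n=\lambda_n^2\varphi_n$, $\lambda_n\ge0$, and write $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. For an integer $N\geq1$, $\Pi_N$ is the orthogonal projector on $E_N=\mathrm{span}\{\varphi_n:\lambda_n\le N\}$; it acts componentwise on pairs. We denote by $\mu$ the law of
\begin{equation}\label{data}
\Big(\sum_{n\ge0}\frac{g_n}{\langle\lambda_n\rangle^\alpha}\varphi_n,\ \sum_{n\ge0}h_n\varphi_n\Big),
\end{equation}
where the $g_n,h_n$ are independent standard Gaussian variables. By \eqref{range} and Weyl's law, $\mu$ is a Borel probability measure on $\cH^\sigma$. The (unnormalised) Gibbs measure is
\begin{equation}\label{gibbs}
d\rho=G\,d\mu,\qquad G(u_0,v_0)=\exp\Big(-\int_MV(u_0)\Big).
\end{equation}
The next two statements are Theorems 1.3 and 1.4 of \cite{ST}.

\begin{theorem}\label{thm1}
Assume \eqref{range}. Solutions of \eqref{sys} are determined by their data. The set $\Sigma\subset\cH^\sigma$ of data which have a global solution is a Borel set, and $\mu(\Sigma)=1$. The flow $\Phi(t)$ so defined on $\Sigma$ satisfies
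$$
\Phi(t)\Sigma=\Sigma,\qquad \rho(\Phi(t)A)=\rho(A)
$$
for every $t\in\R$ and every measurable $A\subset\Sigma$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{range}. Then $\cH^\alpha\subset\Sigma$. For $\mu$ almost every $X$, the solutions $(u_N,v_N)(t)=\Phi(t)\Pi_NX$ and $(u,v)(t)=\Phi(t)X$ of \eqref{sys} satisfy, for every $T>0$,
$$
\lim_{N\to\infty}\Big(\|(u_N,v_N)-(u,v)\|_{C([-T,T];\cH^\sigma)}+\|u_N-u\|_{L^\infty(Q_T)}\Big)=0 .
$$
\end{theorem}

Continuous dependence on the data is the content of Proposition~\ref{stability}.

The proof in \cite{ST} follows Bourgain's scheme \cite{B}; see also \cite{BL,ORT,R} for later implementations on other models. A local theory is set up in spaces of data weighted in time. Its existence time is balanced against a Gaussian tail to produce good sets for the Galerkin flows. One then takes limits of these sets, iterates local approximation lemmas, and proves invariance by reduction to compact sets. Other ways to globalise are known. Oh, Okamoto and Tolomeo \cite{OOT}, for a much more singular model, combine bounds derived directly from the truncated Gibbs measures with a stability theory. Ammari, Farhat and Sohinger \cite{AFS} deduce a flow from the superposition principle, given a Liouville equation, integrability of the vector field and uniqueness. Each of these methods needs quantitative control of the nonlinearity.

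Our proof of Theorem~\ref{thm1} has three steps.
\begin{enumerate}
\item We prove the $L^\infty(Q_T)$ bound for the free wave, which is needed in any case, in such a way that it holds for all Gibbs flows at once (Section~\ref{s2}).
\item For a compactly supported potential, Picard's theorem gives a global flow on all of $\cH^\sigma$. Invariance follows from Liouville's theorem and Gronwall's lemma (Section~\ref{s3}).
\item By step (1) and Markov's inequality, a cut-off at height $R$ is felt before time $T$ only on a set of measure $O(1/R)$. Outside this set the cut-off solution is the true one (Section~\ref{s4}).
\end{enumerate}
Theorem~\ref{thm2} then follows from the Lipschitz continuity of the cut-off flow (Section~\ref{s5}). Sobolev inequalities replace H\"ormander's bound on the spectral function and the $L^p$ theory of spectral multipliers, both used in \cite{ST}.

The ingredients have a history. Step (2), and the plan of treating a tame nonlinearity first, are classical. They come from the work on the one-dimensional wave equation by Friedlander \cite{F}, Zhidkov \cite{Z}, and McKean and Vaninsky \cite{MV}. Step (1) adapts to fields an idea from infinite particle systems in equilibrium, where displacements are bounded through the Maxwellian law of the velocities, whatever the forces; see Lanford \cite{La} and Lanford, Lebowitz and Lieb \cite{LLL}. For dispersive equations, invariance is used to transfer space-time bounds to nonlinear flows by Bourgain and Bulut \cite{BB} and by Burq, Thomann and Tzvetkov \cite{BTT}. What we add is the observation that the argument through velocities reaches $L^\infty(Q_T)$ in the whole range $\alpha>d/2$, although the velocity is only a white noise, and that no other probabilistic estimate is then needed.

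\subsection{Potentials of arbitrary growth}
No special property of the exponential is used below, and we prove the following more general statement.

\begin{theorem}\label{thm3}
Theorems~\ref{thm1} and \ref{thm2} hold for every $V\in C^2(\R)$ with $V\ge0$.
\end{theorem}

The choice $V(u)=u^{2k+2}/(2k+2)$ gives \cite[Theorem 1.5]{ST}. One may also take $V(u)=\exp(e^u)$, for which the local existence time given by the contraction argument is too short to be compensated by a Gaussian tail. We do not discuss the separate results of \cite{ST} on ill-posedness and on general randomisations.

From now on, $V$ is any nonnegative $C^2$ function.

\section{A uniform bound and the Gibbs measure}\label{s2}

\subsection{Notation and Sobolev inequalities}
We put $\Pi_N^\perp=\mathrm{Id}-\Pi_N$ and $P_N=\Pi_{2N}-\Pi_N$. Fix $s\in(d/2,\alpha)$, and then fix $q>d+1$ so large that
$$
\delta:=\alpha-s-\theta(\alpha+1)>0,\qquad\text{where }\theta=\frac{d+1}q .
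$$
We use the Sobolev inequalities on $M$,
\begin{equation}\label{sob}
\|\phi\|_{L^\infty(M)}\le C\|\phi\|_{H^s},\qquad \|\nabla\phi\|_{L^\infty(M)}\le C\|\phi\|_{H^{s+1}},
\end{equation}
and the Gagliardo--Nirenberg inequality on $Q_T$: for $\phi\in C^1(Q_T)$ and $q\le p<\infty$,
\begin{equation}\label{GN}
\|\phi\|_{L^\infty(Q_T)}\le C_T\|\phi\|_{L^p(Q_T)}^{1-\theta}\big(\|\phi\|_{L^p(Q_T)}+\|\nabla_{t,x}\phi\|_{L^p(Q_T)}\big)^\theta .
\end{equation}
For $p=q$ this is the usual inequality in dimension $d+1$ (see \cite{N}), read in finitely many charts. The case $p>q$ follows by H\"older's inequality, with the same $\theta$ and with $C_T$ independent of $p$.

Closed balls of $L^\infty$ are closed in $L^2$. Hence $\|u\|_{L^\infty(Q_T)}\in[0,\infty]$ is a lower semicontinuous function of $(u,v)\in C([-T,T];\cH^\sigma)$, and it equals $\sup_{|t|\le T}\|u(t)\|_{L^\infty(M)}$.

\subsection{The uniform bound}
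The following is our only probabilistic estimate. It assumes no equation for $v$.

\begin{proposition}\label{key}
Let $U=(u,v)$ be a measurable map from a measure space $(\Lambda,\nu)$ to $C(\R;\cH^\sigma)$ such that
\begin{enumerate}
\item[(a)] $\partial_tu=v$ in the sense of distributions;
\item[(b)] $\nu(U(t)\in A)\le\mu(A)$ for every $t\in\R$ and every Borel set $A\subset\cH^\sigma$.
\end{enumerate}
Then for all $T>0$, $1\le p<\infty$ and $N\ge1$,
$$
\big\|\|u\|_{L^\infty(Q_T)}\big\|_{L^p(\nu)}\le C_T\sqrt p,\qquad
\big\|\|\Pi_N^\perp u\|_{L^\infty(Q_T)}\big\|_{L^p(\nu)}\le C_T\sqrt p\,N^{-\delta},
$$
where $C_T$ depends only on $T$, $\alpha$ and $(M,g)$.
\end{proposition}

\begin{proof}
By (b), $\nu$ has mass at most $1$, so we may assume $p\ge q$.

Fix $x\in M$ and let $k=\sum_{\lambda_n\le2N}\varphi_n(x)\varphi_n$. By \eqref{sob}, $\|k\|_{L^2}^2=k(x)\le CN^s\|k\|_{L^2}$. The same argument applies when the value at $x$ is replaced by the derivative at $x$ along a unit vector, with $s+1$ in place of $s$. Thus
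$$
\sum_{\lambda_n\le2N}|\varphi_n(x)|^2\le CN^{2s},\qquad \sum_{\lambda_n\le2N}|\nabla\varphi_n(x)|^2\le CN^{2s+2}.
$$
Consequently, if $(u_0,v_0)$ has law $\mu$, then $P_Nu_0(x)$ is a centred Gaussian variable of standard deviation at most $CN^{s-\alpha}$. Likewise $P_Nv_0(x)$, and the components of $\nabla P_Nu_0(x)$ in an orthonormal frame, are centred Gaussian variables of standard deviation at most $CN^{s+1}$.

By (a), the function $\phi=P_Nu$ is $C^1$ and $\partial_t\phi=P_Nv$. So $\phi(t,x)$ and $\nabla_{t,x}\phi(t,x)$ depend only on $U(t)$. The $L^p$ norm of a standard Gaussian variable is at most $C\sqrt p$, and therefore (b) gives, at every point $(t,x)$,
$$
\|\phi(t,x)\|_{L^p(\nu)}\le C\sqrt p\,N^{s-\alpha},\qquad \|\nabla_{t,x}\phi(t,x)\|_{L^p(\nu)}\le C\sqrt p\,N^{s+1}.
$$
Take the $L^p(\nu)$ norm of \eqref{GN}. By H\"older's inequality and Fubini's theorem,
$$
\big\|\|P_Nu\|_{L^\infty(Q_T)}\big\|_{L^p(\nu)}\le C_T\sqrt p\,N^{(1-\theta)(s-\alpha)+\theta(s+1)}=C_T\sqrt p\,N^{-\delta}.
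$$
The same computation gives the bound $C_T\sqrt p$ for $\Pi_1u$. It remains to apply the triangle inequality to $\Pi_N^\perp u=\sum_{j\ge0}P_{2^jN}u$, a series which converges in $L^2(Q_T)$, and to $u=\Pi_1u+\Pi_1^\perp u$.
\end{proof}

\subsection{The free evolution and the Gibbs measure}
The map $\bar S(t)$ acts on \eqref{data} by rotating each pair $(g_n,h_n)$. It therefore preserves $\mu$, as well as the image $\mu_N^\perp$ of $\mu$ under $\Pi_N^\perp$.

\begin{corollary}\label{free}
For $\mu$ almost every $X$ and every $T>0$,
\begin{equation}\label{tail}
\lim_{N\to\infty}\|S(\cdot)\Pi_N^\perp X\|_{L^\infty(Q_T)}=0 .
\end{equation}
Moreover, $\rho\le\mu$, and the two measures have the same null sets.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{key} with $\nu=\mu$, $U(t)=\bar S(t)X$ and $p\delta>1$. For each integer $T$, the sum $\sum_N\|S(\cdot)\Pi_N^\perp X\|_{L^\infty(Q_T)}^p$ is $\mu$ integrable, hence almost surely finite. This gives \eqref{tail}. In particular $u_0$ is almost surely bounded, so that $0<G\le1$ almost surely.
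\end{proof}

\section{Compactly supported potentials}\label{s3}

\begin{proposition}\label{lip}
Suppose that $V$ has compact support, and let $L=\sup|V''|$. For all $X\in\cH^\sigma$ and $T>0$, exactly one function $U(t)=\Psi(t)X$ in $C([-T,T];\cH^\sigma)$ satisfies \eqref{duhamel}. It satisfies $\partial_tu=v$, and for every $t\in\R$:
\begin{enumerate}
\item[(i)] $\|\Psi(t)X-\Psi(t)Y\|_{\cH^\sigma}\le e^{L|t|}\|X-Y\|_{\cH^\sigma}$ for all $X,Y\in\cH^\sigma$;
\item[(ii)] the image of $\rho$ under $\Psi(t)$ is $\rho$;
\item[(iii)] $\frac12\|\Psi(t)X\|_{\cH^\alpha}^2\le H(X)$ for all $X\in\cH^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $B(u,v)=(0,-V'(u))$ and $B_N(X)=\Pi_NB(\Pi_NX)$. Since $0<\sigma<\alpha$,
\begin{equation}\label{B}
\|B(X)-B(Y)\|_{\cH^\sigma}\le\|B(X)-B(Y)\|_{\cH^\alpha}\le L\|X-Y\|_{\cH^\sigma},
\end{equation}
and the same holds for $B_N$. The right side of \eqref{duhamel} is thus a contraction for the norm $\sup_{|t|\le T}e^{-2L|t|}\|U(t)\|_{\cH^\sigma}$. This defines $\Psi(t)$ for all $t$, and (i) follows from Gronwall's lemma. The identity $\partial_tu=v$ holds because the first component of $B$ vanishes.

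Let $\Psi_N(t)$ be the flow obtained in the same way from $B_N$. The maps $B_N$ are uniformly bounded and converge pointwise to $B$. By Gronwall's lemma and dominated convergence, for $|t|\le T$,
\begin{equation}\label{galerkin}
\|\Psi_N(t)X-\Psi(t)X\|_{\cH^\sigma}\le e^{LT}\int_{-T}^T\|(B_N-B)(\Psi(\tau)X)\|_{\cH^\sigma}\,d\tau\longrightarrow0 .
\end{equation}

The flow $\Psi_N$ is a product of two flows. On $E_N\times E_N$, in the coordinates $u=\sum a_n\varphi_n$, $v=\sum b_n\varphi_n$, it solves
$$
\dot a_n=\partial H/\partial b_n,\qquad \dot b_n=-\partial H/\partial a_n .
$$
This system conserves $H$ and, by Liouville's theorem, the measure $e^{-H}da\,db$. On the range of $\Pi_N^\perp$ the flow is $\bar S(t)$, which preserves $\mu_N^\perp$. The product of these two measures is a constant multiple of $G(\Pi_NX)\,d\mu(X)$. Hence, for every bounded continuous $F:\cH^\sigma\to\R$,
$$
\int F(\Psi_N(t)X)\,G(\Pi_NX)\,d\mu(X)=\int F(X)\,G(\Pi_NX)\,d\mu(X).
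$$
Here $0\le G\le1$, and $G$ is continuous on $\cH^\sigma$ because $V$ is Lipschitz. By \eqref{galerkin} and dominated convergence, $\int F\circ\Psi(t)\,d\rho=\int F\,d\rho$. Bounded continuous functions determine a finite Borel measure, so (ii) follows.

For $X=(u_0,v_0)\in\cH^\alpha$, conservation of energy in the two factors and $V\ge0$ give
$$
\frac12\|\Psi_N(t)X\|_{\cH^\alpha}^2\le\frac12\|X\|_{\cH^\alpha}^2+\int_MV(\Pi_Nu_0).
$$
We obtain (iii) from \eqref{galerkin} and Fatou's lemma.
\end{proof}

\section{Global existence and invariance: proof of Theorem \ref{thm1}}\label{s4}

\subsection{The cut-off and uniqueness}
Fix $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. For integers $R\ge1$, put $V_R(y)=\chi(y/R)V(y)$. Let $\Phi_R(t)$ be the flow given by Proposition~\ref{lip} for $V_R$, let $\Phi_R^1(t)$ be its first component, and let $d\rho_R=G_R\,d\mu$ be the measure \eqref{gibbs} for $V_R$. Since $0\le V_R\le V$,
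\begin{equation}\label{order}
\rho\le\rho_R\le\mu .
\end{equation}
Define
$$
\Sigma_{T,R}=\big\{X\in\cH^\sigma:\ \|\Phi_R^1(\cdot)X\|_{L^\infty(Q_T)}\le R\big\}.
$$
This set is closed, by Proposition~\ref{lip}(i) and lower semicontinuity.

\begin{lemma}\label{same}
The system \eqref{sys} has a solution on $[-T,T]$ with data $X$ and $\|u\|_{L^\infty(Q_T)}\le R$ if and only if $X\in\Sigma_{T,R}$. Any such solution equals $\Phi_R(\cdot)X$.
\end{lemma}

\begin{proof}
If $|u|\le R$, then $V'(u)=V_R'(u)$, so \eqref{duhamel} is the same equation for $V$ and for $V_R$. For $V_R$, the only function in $C([-T,T];\cH^\sigma)$ which satisfies it is $\Phi_R(\cdot)X$.
\end{proof}

Two solutions on $[-T,T]$ with the same data $X$ both equal $\Phi_R(\cdot)X$ for large $R$. This proves uniqueness. Solutions on different intervals therefore fit together, and
$$
\Sigma=\bigcap_{T=1}^\infty\bigcup_{R=1}^\infty\Sigma_{T,R}.
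$$
In particular, $\Sigma$ is a Borel set.

\subsection{Almost sure global existence}
By Proposition~\ref{lip}(ii) and \eqref{order}, Proposition~\ref{key} applies to $\nu=\rho_R$ and $U(t)=\Phi_R(t)X$. Its constant does not depend on $R$. By Markov's inequality,
$$
\rho(\cH^\sigma\setminus\Sigma_{T,R})\le\rho_R(\cH^\sigma\setminus\Sigma_{T,R})\le\frac{C_T}R .
$$
Letting $R\to\infty$ for each $T$, we get $\rho(\cH^\sigma\setminus\Sigma)=0$. Hence $\mu(\Sigma)=1$ by Corollary~\ref{free}.

\subsection{Invariance}
A time translate of a global solution is a global solution. Together with uniqueness, this shows that the maps $\Phi(t)$ form a group of bijections of $\Sigma$. By Lemma~\ref{same}, for $X\in\Sigma$ and $T>0$ we have, for all large $R$,
\begin{equation}\label{eventually}
G_R(X)=G(X)\qquad\text{and}\qquad\Phi_R(t)X=\Phi(t)X\quad(|t|\le T).
\end{equation}
Thus $\Phi(t)$ is a pointwise limit of continuous maps, and so it is Borel. Let $A\subset\Sigma$ be a Borel set. Then $\Phi(t)A=\{X\in\Sigma:\Phi(-t)X\in A\}$ is a Borel set too. By Proposition~\ref{lip}(ii) and $\mu(\Sigma)=1$,
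$$
\int_\Sigma\mathbf 1_A(\Phi_R(-t)X)\,G_R(X)\,d\mu(X)=\int_AG_R\,d\mu .
$$
By \eqref{eventually} and dominated convergence, this becomes $\rho(\Phi(t)A)=\rho(A)$ as $R\to\infty$. In particular $\Phi(t)$ maps null sets to null sets, so the identity extends to the completed $\sigma$-algebra. Theorem~\ref{thm1} is proved. \qed

\begin{remark}
The logarithmic bound usually obtained from Bourgain's scheme is not lost. Apply Proposition~\ref{key} to $\rho$ and $\Phi$ with $T=1$. By invariance and Markov's inequality, for $l\in\Z$ and $p\ge1$,
$$
\rho\big(\|u\|_{L^\infty([l-1,l+1]\times M)}>eC_1\sqrt p\,\big)\le e^{-p}.
$$
With $p=2\log(2+|l|)$, the Borel--Cantelli lemma gives $\|u(t)\|_{L^\infty(M)}=O(\sqrt{\log|t|})$ as $|t|\to\infty$, almost surely.
\end{remark}

\section{Convergence of smooth approximations: proof of Theorem \ref{thm2}}\label{s5}

For $X\in\cH^\sigma$, put
$$
\|X\|_T=\|X\|_{\cH^\sigma}+\|S(\cdot)X\|_{L^\infty(Q_T)}\in[0,\infty].
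$$

\begin{proposition}\label{stability}
Let $U=(u,v)$ be a solution of \eqref{sys} on $[-T,T]$ with data $X$. There is $K>0$ such that every $Y\in\cH^\sigma$ with $\|Y-X\|_T\le1/K$ has a solution $\widetilde U=(\tilde u,\tilde v)$ on $[-T,T]$, and
\begin{equation}\label{stab}
\|\widetilde U-U\|_{C([-T,T];\cH^\sigma)}+\|\tilde u-u\|_{L^\infty(Q_T)}\le K\|Y-X\|_T .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $R\ge\|u\|_{L^\infty(Q_T)}+1$ and let $L=\sup|V_R''|$. By Lemma~\ref{same}, $U=\Phi_R(\cdot)X$. Define $\widetilde U=\Phi_R(\cdot)Y$. By Proposition~\ref{lip}(i), and then by \eqref{duhamel} and \eqref{B} for $V_R$, we have for $|t|\le T$
\begin{align*}
\|\widetilde U(t)-U(t)\|_{\cH^\sigma}&\le e^{LT}\|Y-X\|_{\cH^\sigma},\\
\|\widetilde U(t)-U(t)-\bar S(t)(Y-X)\|_{\cH^\alpha}&\le LTe^{LT}\|Y-X\|_{\cH^\sigma}.
\end{align*}
Since $H^\alpha\subset L^\infty$, this gives \eqref{stab} with $K$ independent of $Y$. If $\|Y-X\|_T\le1/K$, then \eqref{stab} implies $\|\tilde u\|_{L^\infty(Q_T)}\le R$. By Lemma~\ref{same}, $\widetilde U$ is then a solution of \eqref{sys}.
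\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $X\in\cH^\alpha$. Then $H(X)<\infty$. By Proposition~\ref{lip}(iii), $V_R\le V$ and \eqref{sob},
$$
\|\Phi_R^1(t)X\|_{L^\infty(M)}\le CH(X)^{1/2}\qquad\text{for all $t$ and $R$.}
$$
Taking $R$ larger than the right side, we see that $X\in\Sigma$. By \eqref{duhamel} the solution lies in $C(\R;\cH^\alpha)$, so it is the usual finite energy solution.

Now let $X\in\Sigma$ satisfy \eqref{tail} for every $T$. By Theorem~\ref{thm1} and Corollary~\ref{free}, this is the case for $\mu$ almost every $X$. Then $\|\Pi_NX-X\|_T\to0$ for every $T$, and we conclude by Proposition~\ref{stability} with $Y=\Pi_NX$ and by uniqueness.
\end{proof}

Since $V$ was an arbitrary nonnegative $C^2$ function, Theorem~\ref{thm3} is proved as well.

\end{document}
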